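# Restricted 1-planarity beyond bounded treewidth: hardness for almost full crossings and nearly optimal algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabello, Dobler, Fijavž, Hamm and Wagner proved that 1-planarity restricted to any set of full, almost full and bowtie crossings is fixed-parameter tractable in the treewidth k. They asked whether the parameter is needed. We show that it is: the problem is NP-complete whenever almost full crossings are allowed, even at bounded degree. We also replace their use of Courcelle's theorem by a $2^{O(k\log k)}n^{O(1)}$ algorithm. At bounded degree we obtain $2^{O(k)}n^{O(1)}$, which is optimal in the NP-complete cases under the Exponential Time Hypothesis (ETH). All these results also hold for straight-line drawings.

## 1. Introduction

Graphs are simple. A drawing is *1-planar* if every edge has at most one crossing and adjacent edges do not cross. When $ac$ crosses $bd$, we call $ab,bc,cd,da$ the *kite pairs* of the crossing. Following Biedl and Murali [1], the *type* of the crossing records which kite pairs are edges. It is *full* (all four), *almost full* (three), *bowtie* (two disjoint ones), *arrow* (two adjacent ones), *chair* (one) or $\times$ (none).

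For a nonempty set $\mathcal S$ of types, an *$\mathcal S$-drawing* is a 1-planar drawing whose crossings all have types in $\mathcal S$. The problem $\mathrm{Rec}(\mathcal S)$ asks whether a graph has an $\mathcal S$-drawing, and $\mathrm{GeoRec}(\mathcal S)$ asks for a straight-line one.

Call full, almost full and bowtie crossings *tame*. These are exactly the crossings whose two edges lie on a common 4-cycle. A set of types or a drawing is tame if it contains only tame types. Throughout, $n$ is the number of vertices and $k\ge2$ bounds the treewidth.

### Previous results

Cabello et al. [3] proved the following dichotomy for both problems.

- For the 56 sets that are not tame, the problems are NP-complete, even at constant pathwidth.
- For the 7 tame sets, they are solvable in time $f(k)n^{O(1)}$, where the unspecified function $f$ comes from Courcelle's theorem.

Brandenburg [2] solved $\mathrm{Rec}(\{\text{full}\})$ in cubic time. The other six tame cases at unbounded treewidth, and the straight-line variants, are posed as open in [3]. I know of no later progress on them. Related work treats other parameters: the number of crossings [13] and, for unrestricted straight-line 1-planarity, treedepth and feedback edge number [6].

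### New results

**Theorem 1.** There is a constant $\Delta_0$ such that, for every tame $\mathcal S$ containing the almost full type, $\mathrm{Rec}(\mathcal S)$ and $\mathrm{GeoRec}(\mathcal S)$ are NP-complete on graphs of maximum degree at most $\Delta_0$. Under ETH, neither can be solved on these graphs in time $2^{o(k)}n^{O(1)}$ or $2^{o(\sqrt n)}$.

**Theorem 2.** For every tame $\mathcal S$, both problems can be solved in time

- (a) $2^{O(k\log k)}n^{O(1)}$, and also $2^{O(\sqrt n\log n)}$;
- (b) $2^{O(k)}n^{O(1)}$, and also $2^{O(\sqrt n)}$, for any fixed bound on the maximum degree.

**Theorem 3.** For every tame $\mathcal S$, there is a polynomial-time Turing reduction from $\mathrm{GeoRec}(\mathcal S)$ to $\mathrm{Rec}(\mathcal S)$. In particular, $\mathrm{GeoRec}(\{\text{full}\})$ is in P.

Theorem 1 settles four of the six open cases of Rec. Theorems 1 and 3 settle five of the seven open cases of GeoRec. In both settings, 60 sets are now known to be NP-complete and one to be polynomial.

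I do not determine whether the remaining two sets, {bowtie} and {full, bowtie}, are polynomial. For them, Theorem 2 gives subexponential algorithms.

## 2. Preliminaries

The *corner* of a kite pair $ss'$ is the curve from $s$ along one crossing edge to the crossing point, and then along the other edge to $s'$. A vertex is *major* if its degree is at least 3. A graph is *internally 3-connected* if it arises from a 3-connected multigraph by subdividing some edges once.

We use the following known results.

**(T) Straightening [15].** A B-configuration is a closed curve formed by a corner of $ss'$ and the edge $ss'$. A W-configuration is a closed curve formed by two corners of $ss'$. In both, the remaining ends of the crossing edges are required to lie inside the curve. A 1-planar drawing can be made straight-line by a homeomorphism of the plane if and only if it contains neither configuration.

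**(R) Connectivity reduction [3, Section 3].** Let $\mathcal S$ be tame. Then $\mathrm{Rec}(\mathcal S)$ has a polynomial-time Turing reduction to its restriction to internally 3-connected graphs. Likewise, $\mathrm{GeoRec}(\mathcal S)$ reduces to the following *rooted problem*: given an internally 3-connected graph and a set $O$ of at most one vertex, is there a straight-line $\mathcal S$-drawing with $O$ on the outer face?

These reductions only pass to blocks and replace sides of 2-separations by paths of length two. Hence they preserve the bounds on treewidth and maximum degree.

**(C) Planarity certificates [5, 7].** Given a planar graph $P$ and $X\subseteq V(P)$, one can compute in polynomial time a planar graph $P'$ on $O(|X|)$ vertices, including $X$, with the following property. For every graph $Q$ meeting $P$ and $P'$ only in $X$, the union $P\cup Q$ is planar if and only if $P'\cup Q$ is.

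**(D) Decompositions.** A tree decomposition of width $O(k)$ can be found in time $2^{O(k)}n$, or the treewidth reported to exceed $k$ [10]. A 1-planar graph has at most $4n$ edges [14]. A graph drawn with $O(n)$ crossings has treewidth $O(\sqrt n)$: decompose its planarization and replace each crossing vertex by the four ends of its edges.

Call a tame drawing *tidy* if no crossed edge is a kite pair of a crossing or has an end of degree 2. The following redrawings also appear in [3].

**Lemma 4.** Every tame drawing can be made tidy by redrawings that only remove crossings. Three given major vertices that share a face can be kept on a common face.

*Proof.* A crossing-free curve can be drawn closely beside any corner. If a kite pair is a crossed edge, redraw that edge beside its corner.

Suppose that $t$ has exactly two neighbours $s,s'$ and that $st$ is crossed. The 4-cycle of this crossing passes through $s'$, so $ss'$ is a kite pair. Redraw the path $sts'$ beside its corner.

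Each step reduces the number of crossings. To protect three vertices, first join them to a point of their common face by auxiliary curves. All redrawings can avoid these curves. ∎

Every tidy drawing of a graph $G$ has the following property, directly from the definitions.

> (∗) If $ss'$ is a kite pair, then no edge of $G-\{s,s'\}$ meets a corner of $ss'$ or the edge $ss'$.

Call $G$ *robust* if, for any two vertices $s,s'$, all other major vertices of $G$ lie in one component of $G-\{s,s'\}$. Internally 3-connected graphs are robust.

**Lemma 5.** A tidy drawing of a robust graph with three major vertices on the outer face can be straightened.

*Proof.* Suppose that $\gamma$ is a B- or W-configuration through $s,s'$. The ends of its crossing edges that lie inside $\gamma$ are major, by tidiness. Some major vertex on the outer face differs from $s,s'$ and so lies outside $\gamma$. By (∗), $\{s,s'\}$ separates two major vertices, a contradiction. Now apply (T). ∎

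## 3. Hardness

### 3.1 An orientation problem

Planar 3-SAT is NP-hard [11]. Under ETH it has no $2^{o(\sqrt N)}$ algorithm, where $N$ is the formula size [4, Chapter 14]. We restate it as an orientation problem, in the style of constraint logic [8].

After eliminating tautologies, repeated literals, unit clauses and pure literals, every clause has two or three distinct variables, and every variable occurs with both signs. Replace each variable with $d\ge4$ occurrences by copies $y_1,\dots,y_d$, one per occurrence in the cyclic order of the embedding. Add the clauses $\neg y_i\vee y_{i+1}$ cyclically. The incidence graph stays planar, and every variable now occurs two or three times, with both signs.

Read an edge directed from a clause to a variable as choosing that literal to be true. The formula is satisfiable exactly when there is an orientation in which every clause has an outgoing edge and no variable receives edges of both signs.

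Number the edges at each node $1,2,3$, or $1,3$ if it has degree two. At a variable, let edge 3 be an occurrence whose sign is not repeated. Then there are only two kinds of constraint:

- At a *clause node*, edges 1, 2 and 3 are not all incoming.
- At a *variable node*, edge 3 and another edge are not both incoming.

Every node of degree two, including a clause of size two, is treated as a variable node.

Subdividing an edge by a variable node preserves feasibility. In one direction, orient the new path as the old edge was oriented. In the other, orient the old edge like an edge leaving the new node; this works because turning an incoming edge into an outgoing one violates no constraint.

Subdivide every edge once. The resulting plane graph $J$ has size $O(N)$, girth at least 6, and no adjacent nodes of degree three. We assume that $J$ is connected. Otherwise, apply the construction below to each component and take the disjoint union.

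### 3.2 The construction

Replace each node of $J$ by a pentagon with vertices $a,r_1,r_2,b,r_3$ in cyclic order. Put
$$q_1=a,\qquad q_2=q_3=b.$$
The side $q_ir_i$ is *port $i$*. Reflect the pentagon if necessary so that its ports follow the order of the edges at the node. For each edge of $J$, identify the two corresponding ports, matching their ends as the embedding dictates.

This gives a 2-connected plane graph $K_0$ in which the pentagons are faces. Two pentagons meet in a port if their nodes are adjacent. They meet in a single vertex if their nodes are the neighbours of another node along its edges 2 and 3. Otherwise they are disjoint. Thus $K_0$ is simple, the pentagons are chordless, and each vertex lies on at most three of them.

In every other face, with boundary $v_1\dots v_\ell$, insert a cycle $u_1\dots u_\ell$ and the edges $u_iv_i,u_iv_{i+1}$. Call the result $K_1$. It has bounded degree. All its faces are bounded by chordless cycles, and any two faces meet in nothing, one vertex or one edge. Hence $K_1$ is 3-connected [12, Section 5.5].

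A *wall* is a path of length four whose inner vertices have degree 2. Its edges lie on no 4-cycle, so they are uncrossed in every tame drawing. Build $G$ from $K_1$ as follows.

1. Subdivide each port $q_ir_i$ by a vertex $p_i$. A shared port is subdivided only once.
2. Replace every edge by a wall. The resulting graph is the *frame*.
3. For each port, add the edges $q_ip_i$ and $p_ir_i$. For each shared port, also add the edge $q_ir_i$, called its *token*.
4. For each variable node, add vertices $x,m$ and the edges
$$xp_1,\ xp_2,\ xp_3,\ xa,\ xb,\qquad mx,\ ma,\ mb.$$
Here we write $x_1=x_2=x_3=x$.
5. For each clause node, add vertices $x_1,x_2,x_3,c,m$ and the edges
$$x_ip_i,\ x_iq_i,\ x_ic,\ x_im\quad(i=1,2,3),\qquad mc,\ ma,\ mb.$$
Also add a wall between $c$ and $x_3$.

The part added in step 4 or 5 is the *gadget* of the node. The named vertices around its face occur in the order
$$a,\ p_1,\ r_1,\ r_2,\ p_2,\ b,\ p_3,\ r_3 .$$
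The graph $G$ has $O(N)$ vertices and bounded degree.

### 3.3 From a drawing to an orientation

**Lemma 6.** If $G$ has a tame drawing, then $J$ has a feasible orientation.

*Proof.* Work on the sphere. The frame is uncrossed and is a subdivision of $K_1$. By Whitney's uniqueness theorem, its faces are those of $K_1$.

The new vertices of a gadget induce a connected graph attached to $p_1$ and $p_3$. Only the gadget's own pentagon contains both of these, so the gadget lies in that face. Each token lies in one of the two faces at its port, since no other face contains both its ends. Direct each edge of $J$ towards the node whose face contains its token.

Fix one pentagon face. Its closure is a disk, so two vertex-disjoint paths in it whose ends alternate on the boundary must cross.

*If token $i$ lies in this face, then it crosses $x_ip_i$.* In a variable gadget, consider the two paths $p_ixp_j$ with $j\ne i$. In a clause gadget, fix $j\neq i$ and consider $p_ix_icx_jp_j$ and $p_ix_imx_jp_j$. The token must cross both paths. It has at most one crossing, so in the variable gadget it crosses their only common edge $xp_i$. In the clause gadget it crosses $x_ip_i$ or $x_jp_j$. This holds for both choices of $j$, so it crosses $x_ip_i$.

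*Variable nodes.* For $i\in\{1,2\}$, the path $amb$ must cross $p_ixp_3$. If tokens $i$ and 3 were both in the face, they would already cross both edges of $p_ixp_3$. So they are not both in the face.

*Clause nodes.* Suppose that all three tokens are in the face. For $i=1,2$, consider the path that follows $p_ix_ic$, then the wall to $x_3$, and then $x_3p_3$. The path $amb$ must cross it, and the only available edge is $x_ic$. Hence one of $ma,mb$ crosses $x_1c$ and the other crosses $x_2c$.

All four edges of $P=p_1x_1cx_2p_2$ are now crossed by tokens or by $amb$, and therefore by nothing else. So $P$ is a simple curve. It divides the disk into two parts, with $a$ and $p_3$ in the same part. Since $ma$ crosses $P$ exactly once, $m$ is in the other part. The path $mx_3p_3$ must then cross $P$, a contradiction. ∎

### 3.4 From an orientation to a drawing

**Lemma 7.** If $J$ has a feasible orientation, then $G$ has a straight-line 1-planar drawing in which every crossing is almost full.

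*Proof.* Draw the frame as constructed. Draw each edge $q_ip_i$ and $p_ir_i$ closely beside its wall, and treat it as part of the face boundary. In each gadget we arrange that $x_ip_i$ is uncrossed whenever edge $i$ is incoming.

*Variable gadget.* Draw the star from $x$ to $a,p_1,p_2,b,p_3$. We use one of two positions for $m$, with $mx$ uncrossed in both.

| Case | Sector containing $m$ | Crossings |
|---|---|---|
| edge 3 incoming | between $xp_1$ and $xp_2$ | $ma\times xp_1,\ \ mb\times xp_2$ |
| edge 3 outgoing | between $xp_3$ and $xa$ | $mb\times xp_3$ |

*Clause gadget.* Draw the gadget without $m$ and without crossings, keeping the wall from $c$ to $x_3$ beside the edge $cx_3$. Apart from the thin region along this wall, its faces are the three triangles $q_ix_ip_i$ and
$$f_{12}=c\,x_1p_1r_1r_2p_2x_2,\qquad f_{23}=c\,x_2\,b\,x_3,\qquad f_{31}=c\,x_3p_3r_3\,a\,x_1 .$$
Choose an outgoing edge of the node and insert $m$ as follows.

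| Outgoing edge | Face containing $m$ | Crossings |
|---|---|---|
| 1 | $f_{12}$ | $ma\times x_1p_1,\ \ mx_3\times cx_1,\ \ mb\times cx_2$ |
| 2 | $f_{12}$ | $ma\times cx_1,\ \ mx_3\times cx_2,\ \ mb\times x_2p_2$ |
| 3 | $f_{31}$ | $mx_2\times cx_1,\ \ mb\times x_3p_3$ |

In each row, the unlisted neighbours of $m$ lie on its face. The listed edges at $m$ enter distinct adjacent faces and end on their boundaries. So each row describes a 1-planar drawing.

Finally, draw each token along the boundary of the face towards which its edge is directed. It crosses only $x_ip_i$, which was uncrossed.

At every crossing, exactly one kite pair is a non-edge:

| Crossing | Missing pair |
|---|---|
| $q_ir_i\times x_ip_i$ | $x_ir_i$ |
| $mq_i\times x_ip_i$ | $mp_i$ |
| $mq_i\times cx_i$ | $cq_i$ |
| $mx_j\times cx_i$ | $x_ix_j$ |

Thus all crossings are almost full.

To straighten the drawing, we check that $G$ is robust. Let $\bar q_i$ be the element of $\{a,b\}$ other than $q_i$. Each major vertex outside $K_1$ has three paths to $V(K_1)$ that are disjoint except at their start:

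- from $p_i$: the paths $p_iq_i$, $p_ir_i$ and $p_ix_im\bar q_i$;
- from $x_i$: the paths $x_iq_i$, $x_ip_ir_i$ and $x_im\bar q_i$;
- from $m$: the paths $ma$, $mb$ and $mx_1p_1r_1$;
- from $c$: the paths $cx_ip_ir_i$ for $i=1,2,3$.

Since $K_1$ is 3-connected, $G$ is robust. The face bounded by a subdivided cycle $u_1\dots u_\ell$ has at least three major vertices. Apply Lemma 4 protecting three of them, make their common face the outer face, and apply Lemma 5. ∎

**Proof of Theorem 1.** An embedded planarization certifies a yes-instance, using (T) in the straight-line case. So both problems are in NP. Lemmas 6 and 7 give hardness of both problems for all four sets at once.

The graph $G$ has $n=O(N)$ vertices. Whether or not $J$ is feasible, $G$ can be drawn with $O(1)$ crossings per pentagon, so its treewidth is $O(\sqrt N)$ by (D). Either running time in the theorem would therefore solve Planar 3-SAT in time $2^{o(\sqrt N)}$. ∎

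## 4. Reducing straight-line drawings to topological drawings

Let $(G,O)$ be an instance of the rooted problem in (R). If $O$ consists of a vertex of degree 2, let $O^*$ be the set of its two neighbours. Otherwise let $O^*=O$.

For a set $U$ of three major vertices, let $G_U$ be $G$ together with a *tripod*: a new vertex joined to each vertex of $U$ by a path of length three. Tripod edges lie on no 4-cycle.

**Lemma 8.** For tame $\mathcal S$, the rooted instance is positive if and only if $G_U$ has an $\mathcal S$-drawing for some triple $U\supseteq O^*$ of major vertices.

*Proof.* Suppose that $G_U$ has an $\mathcal S$-drawing, and make it tidy. The tripod is uncrossed, so deleting it leaves $U$ on a common face. If $O=\{o\}$ and $o$ has degree 2, redraw $o$ at the centre of the deleted tripod, with its edges along two legs. The face containing the third leg is then incident with $o$ and all of $U$. In either case, make that face the outer face and apply Lemma 5.

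Conversely, take a straight-line solution with the fewest crossings. No degree-2 vertex $t\notin O$ has a crossed edge. Otherwise the redrawing of $sts'$ in Lemma 4 could be done with straight segments, by placing $t$ just inside the corner near the crossing point, and $O$ would remain on the outer face.

We find a triple $U\supseteq O^*$ that lies on one face after deleting, at most, some degree-2 vertices between one pair of $U$. There are three cases.

- Suppose that $o\in O$ has exactly two neighbours $s,s'$, and $so$ is crossed. It crosses an edge $s'v$, and $v$ is major. After deleting $o$, the edge $s'v$ is uncrossed and is visible from $s$. Take $U=\{s,s',v\}$.

In the remaining cases no edge at a degree-2 vertex is crossed. So the neighbours of any degree-2 vertex on the outer face are also on that face. In particular, $O^*$ is on the outer face.

- If the outer face has at least three major vertices, choose $U$ among them.
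- Otherwise some vertex of the convex hull has degree 2. Its neighbours $s,s'$ are then the only major vertices on the outer face, so $O^*\subseteq\{s,s'\}$. Delete all degree-2 vertices with neighbours $s,s'$. The remaining drawing still has a vertex of degree at least 3, so it is not collinear, and its hull has a vertex other than $s,s'$. That vertex, or one of its neighbours, is a third major vertex on the outer face. Together with $s,s'$ it forms $U$.

Draw the tripod in the face found, and restore the deleted paths beside two of its legs. This gives an $\mathcal S$-drawing of $G_U$. ∎

**Proof of Theorem 3.** Combine (R) with Lemma 8, trying all triples $U$. For $\mathcal S=\{\text{full}\}$, use Brandenburg's algorithm [2]. ∎

This reduction increases treewidth and maximum degree by at most one. It therefore suffices to prove Theorem 2 for $\mathrm{Rec}(\mathcal S)$.

## 5. Algorithms

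### 5.1 Reduction to a 3-connected graph

By (R), assume that $G$ is internally 3-connected. Let $H$ be the graph on its major vertices in which two vertices are adjacent if they are adjacent in $G$ or have a common neighbour of degree 2. Then $H$ is a 3-connected minor of $G$, and its maximum degree is no larger.

Call an edge of $H$ *crossable* if its ends have no common neighbour of degree 2 in $G$. Let $L$ be the set of pairs of disjoint crossable edges whose type, computed in $G$, belongs to $\mathcal S$. Each pair in $L$ lies on a 4-cycle of $H$. An *$L$-drawing* is a 1-planar drawing of $H$ whose crossing pairs all belong to $L$.

The graph $G$ has an $\mathcal S$-drawing if and only if $H$ has an $L$-drawing. From a tidy drawing of $G$, represent each non-crossable edge of $H$ by one of the uncrossed paths of length two. Conversely, draw these paths, and the direct edge if present, along the uncrossed edge of $H$.

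For a set $M\subseteq L$ of pairwise disjoint pairs, let $H_M$ arise by replacing each pair with a new vertex adjacent to its four ends. Then $H$ has an $L$-drawing if and only if some $H_M$ is planar. Indeed, at each new vertex the two edges either cross or touch, and a touching can be removed.

**Lemma 9.** A tidy $L$-drawing of $H$ on the sphere has the following properties.

1. A kite pair that is an edge bounds a triangular face together with its corner.
2. Any two vertices form a kite pair of at most two crossings.

*Proof.* Let $ss'$ be a kite pair. The graph $H-\{s,s'\}$ is connected.

For (1), by (∗) this graph lies on one side of the closed curve formed by the edge and the corner. No edge from $s$ or $s'$ can start into the other side, since it could not leave. So the other side is a face.

For (2), as in [3], three corners of $ss'$ would divide the sphere into three regions. By (∗), one region contains all of $H-\{s,s'\}$. The crossing edges of the corner that does not bound this region could not reach their other ends. ∎

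Fix a nice tree decomposition of $H$ of width $w=O(k)$, with empty leaf and root bags. Let $X_t$ be the bag at node $t$, and let $V_t$ be the union of the bags at or below $t$. Reject if some bag spans more than $4(w+1)$ edges.

### 5.2 Arbitrary degree

We build $H_M$ from the leaves upwards and compress partial graphs, an approach also used for vertex planarization in [9]. The difficulty is that the four ends of a pair need not share a bag.

For distinct $u,v$, call an edge $ua$ a *$(u,v)$-half* if

- $ua$ is crossable and $va\in E(G)$, and
- $\mathcal S$ contains the almost full type if $uv\in E(G)$, and the bowtie type otherwise.

Let $u,v,a,b$ be distinct, with $a,b$ non-adjacent in $H$. The definition of the types gives
$$\{ua,vb\}\in L\iff ua\text{ is a }(u,v)\text{-half and }vb\text{ is a }(v,u)\text{-half}.\tag{1}$$
So a half waiting for its partner needs to remember only $(u,v)$.

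A *record* at $t$ consists of:

- a graph $P$ containing $X_t$;
- at most $6(w+1)$ vertices of $P$, called *stubs*, each labelled by an ordered pair from $X_t$;
- a set $D\subseteq E(H[X_t])$ of used edges.

To *use* an edge means to check that it is not in $D$ and then add it to $D$. A leaf has only the empty record. At other nodes, records are produced in all of the following ways.

**Introduce $b$.** Add $b$ to $P$. Any number of times, choose a stub labelled $(u,v)$ such that $vb$ is a $(v,u)$-half. Use $vb$ and add a new vertex adjacent to $u,v,b$ and the stub. The stub becomes an ordinary vertex.

**Join.** Take one record from each child, with disjoint sets $D$, and unite them along the bag. Any number of times, choose stubs labelled $(u,v)$ and $(v,u)$ that come from different children. Add a new vertex adjacent to $u,v$ and both stubs, which become ordinary vertices.

**Forget $a$.** Within the child's bag, perform any number of these operations:

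1. Use an edge and add it to $P$.
2. Use both edges of a pair in $L$ and add a new vertex adjacent to their four ends.
3. Use a $(u,v)$-half $ua$ and add a stub adjacent to $a$, labelled $(u,v)$.

Then require that all edges at $a$ within the bag are in $D$ and that no label contains $a$. Remove these edges from $D$.

We accept if some root record has a planar graph $P$.

*Soundness.* In a run reaching the root, every edge is used exactly once and no stub remains. Suppose halves $ua$ and $vb$ are combined. Either $b$ is introduced above the node forgetting $a$, or $a$ and $b$ are forgotten in different branches. In both cases they are distinct and non-adjacent, so the pair is in $L$ by (1). Hence the final graph is a subdivision of some $H_M$.

*Completeness.* Let $M$ be the set of crossing pairs of a tidy $L$-drawing. Handle each uncrossed edge by operation 1 when its first end is forgotten.

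For a pair in $M$, choose an end $a$ such that no other end is forgotten below the node forgetting $a$. Write the pair as $\{ua,vb\}$, with 4-cycle $a\,u\,b\,v$. Just before $a$ is forgotten, its neighbours $u,v$ are in the bag. If $b$ is there too, apply operation 2.

Otherwise $a$ and $b$ are non-adjacent, and we apply operation 3. Let $t$ be the first ancestor with $b\in V_t$. Since $u,v$ are adjacent to $b$, they remain in the bags up to $t$. If $t$ introduces $b$, complete the pair there. Otherwise $t$ is a join node and $b$ is forgotten in its other branch. Then $u,v$ lie in all bags from just below that forget node up to $t$. Create a stub for $vb$ when $b$ is forgotten, and complete the pair at $t$.

At any node, the stubs of this run belong to distinct crossings, each with a kite pair in the bag. The corresponding corners form a plane multigraph on the bag. Its multiplicities are at most two by Lemma 9, so it has at most $6(w+1)$ edges. The bound on stubs is therefore respected.

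*Running time.* After each node, discard records whose graph is not planar. Replace every other $P$ by its certificate (C) for the bag and the stubs. All later additions attach only to these vertices, so the answer is unchanged. Number the vertices outside the bag consecutively and delete duplicate records.

Each record now has $O(k)$ vertices, edges and labels, so there are $2^{O(k\log k)}$ records per node. A transition makes $O(k)$ operations, each with $k^{O(1)}$ choices. The total time is $2^{O(k\log k)}n^{O(1)}$.

### 5.3 Bounded degree

In this subsection, constants may depend on the degree bound. We test planarity with the classical mod-2 intersection form of a surface. Because crossings lie on 4-cycles, only $2^{O(k)}$ partial forms will occur.

A *scheme* gives each vertex $v$ a *label*. The label consists of a linear order $<_v$ on the edges at $v$ and, for each such edge $e$, either "uncrossed" or a partner $f$ with $\{e,f\}\in L$. There are $O(1)$ possible labels per vertex.

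For each pair in $L$, fix a 4-cycle through it. Write the pair as $\{ac,bd\}$ and the other two edges of the cycle as $ab,cd$. A scheme is *valid* if the following conditions hold for every pair.

1. All four ends agree on whether these two edges are partners. This defines a set $M$ of disjoint pairs.
2. If the pair is in $M$, then $ab$ and $cd$ are uncrossed. Moreover, let $z$ be its vertex in $H_M$, and read the orders $<_v$ as rotations. For one of the two rotations at $z$ that make the edges cross, both $abz$ and $cdz$ are faces.

Each condition involves only the labels of four vertices at pairwise distance at most two. By Lemma 9, a tidy drawing gives a valid scheme.

A valid scheme, with rotations at the new vertices as in condition 2, embeds $H_M$ cellularly in a closed orientable surface $\Sigma$. Let $Z=Z(H)$ be the cycle space of $H$ over $\mathbb F_2$.

**Lemma 10.** The surface $\Sigma$ is a sphere if and only if the following bilinear form vanishes on $Z\times Z$:
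$$\omega(C,C')=\sum_v\sum_{e<_vf}C_eC'_f+\sum_eC_eC'_e+\sum_{\{e,f\}\in M}\bigl(C_eC'_f+C_fC'_e\bigr).$$

*Proof.* We first show that $\omega(C,C')$ is the mod-2 intersection number of $C$ and $C'$ in $\Sigma$. Thicken vertices to disks and edges to bands. At each end of a common edge, place the strand of $C'$ just before that of $C$ in the rotation. This causes one crossing per common edge, which gives the second sum.

On the boundary of each vertex disk, $C$ and $C'$ each have an even number of ends. Their number of crossings inside the disk therefore has the parity of the number of pairs consisting of an end of $C$ and a later end of $C'$. This gives the first sum. The crossings in $M$ give the third.

Next, $Z$ maps onto $H_1(\Sigma;\mathbb F_2)$. An even subgraph of $H_M$ uses an even subset of $za,zb,zc,zd$ at each crossing vertex $z$. By adding the face boundaries $abz$ and $cdz$ as needed, we make this subset empty or $\{za,zc\}$. Doing so at every $z$ yields an element of $Z$.

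The intersection form on $H_1(\Sigma;\mathbb F_2)$ is nondegenerate. Hence $\omega=0$ exactly when this group is zero, that is, when $\Sigma$ is a sphere. ∎

It remains to decide whether some valid scheme has $\omega=0$. Charge each edge term and each crossing term to a fixed one of its ends. Then $\omega=\sum_v\beta_v$, where $\beta_v$ depends only on the label of $v$ and involves only edges with both ends within distance two of $v$.

Fix a node $t$ and put $A=V_t\setminus X_t$. Let $N_j$ be the set of vertices of $A$ within distance $j$ of $X_t$, and put $I=A\setminus N_2$. Bounded degree gives $|N_4|=O(k)$.

A *partial scheme* labels $A$ and satisfies all validity conditions that involve only vertices of $A$. Its *signature* consists of its labels on $N_2$ and the form $\beta_A=\sum_{v\in A}\beta_v$, stored as a matrix in a fixed basis of $Z$. Partial schemes with equal signatures have exactly the same completions to a solution.

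No term $\beta_v$ with $v\notin A$ involves an edge of $H[I]$. So a partial scheme can be completed only if
$$\beta_A(C,C')=0\quad\text{whenever }C\text{ or }C'\text{ lies in }Z(H[I]).\tag{2}$$
This condition can be tested in polynomial time.

**Lemma 11.** Partial schemes satisfying (2) have only $2^{O(k)}$ different signatures.

*Proof.* Let $T=N_3\setminus N_2$. It contains every vertex of $I$ with a neighbour outside $I$. Choose an inclusion-minimal set $Y$, with $T\subseteq Y\subseteq I$, such that vertices of $T$ connected in $H[I]$ remain connected in $H[Y]$. Put $H'=H-(I\setminus Y)$.

The part of any $C\in Z$ inside $H[I]$ has odd degree only at vertices of $T$, with evenly many of them in each component. It can therefore be replaced by an edge set of $H[Y]$ with the same odd vertices. Thus $Z=Z(H')+Z(H[I])$. By (2), the form $\beta_A$ is determined by its restriction to $Z(H')\times Z(H')$.

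Call $v\in A$ *active* if it lies in $N_4$, lies on a cycle of $H[Y]$, or has degree at least 3 in $H[Y]$. We claim that for inactive $v$, the restriction of $\beta_v$ does not depend on its label.

- Such a vertex has at most two edges in $H'$. If it has two, they carry equal values in every element of $Z(H')$. So the order $<_v$ is irrelevant.
- A crossing term charged to $v$ can be nonzero on $Z(H')$ only if both its edges lie in $H'$. Since $H'$ is induced, their 4-cycle then lies in $H'$. Since $v\notin N_4$, this cycle lies in $H[Y]$, contradicting inactivity.

The signature is therefore determined by the labels of the active vertices.

To count them, note that by minimality every vertex of $Y\setminus T$ is a cut vertex of $H[Y]$. Consider the incidence forest between the vertices of $Y$ and the blocks of $H[Y]$ that contain an edge. All its leaves lie in $T$. Its nodes of degree at least 3 therefore have total degree at most $3|T|$. Every active vertex outside $N_4$ is such a node or is adjacent to one. So there are $O(k)$ active vertices, each with $O(1)$ labels. ∎

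The algorithm keeps, at each node, one partial scheme for each signature it finds that satisfies (2). At a forget node it tries every label for the forgotten vertex. At a join node it tries all pairs of stored schemes. At an introduce node, $A$ does not change. In each case it discards candidates that violate validity or (2).

Equal signatures are interchangeable, so by induction a solution survives whenever one exists. At the root, $I=V(H)$ and condition (2) says exactly that $\omega=0$. By Lemma 11, the running time is $2^{O(k)}n^{O(1)}$.

**Proof of Theorem 2.** Sections 5.2 and 5.3 give the bounds in terms of $k$, and Section 4 transfers them to straight-line drawings. By (D), every yes-instance has treewidth at most $c\sqrt n$ for an absolute constant $c$. Run the treewidth approximation with this bound and reject if it fails. Otherwise apply the algorithms with $k=O(\sqrt n)$. ∎
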